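# Finite Expected Runtime of a Single Quantum Walk Loop Is $\Sigma^0_2$-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakest pre-expectations describe the expected runtime of programs with quantum integers. We ask whether this analysis can be automated for the simplest such programs: one loop with guard $q\neq0$ whose straight-line body applies gates, performs controlled increments and decrements, and resets qubits. These loops are translation-invariant quantum walks with an absorbing wall. For their probabilistic counterparts, finiteness of the expected runtime is decidable. We prove that in the quantum case it is $\Sigma^0_2$-complete, and hence as hard as for arbitrary programs. This holds already for almost surely terminating loops with a single reset and two integers, one of which is never read. The reset is necessary: without it, almost sure termination and finiteness of the expected runtime are decidable for any number of integers. With one integer, a single reset likewise separates decidability from undecidability for the equality of expected runtimes.

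## 1 Introduction

The cost of a quantum program with loops is a random variable, and the first thing a verifier wants to know is whether its mean is finite. This property is called positive almost sure termination (PAST). Liu et al. [19] showed how to compute expected runtimes of programs on finitely many qubits, and they proposed the infinite-dimensional case as a challenge. Gehnen, Unruh and Katoen [12] recently gave a semantic foundation for that case. They express expected runtimes as unbounded weakest pre-expectations, bound them by Park induction, and ask for a language of expectations on which a tool could be built. We study how far such a tool can go on the kind of loop that motivates their work: a quantum walk that runs until an integer $q$ hits $0$.

These loops look harmless. The body is straight-line code that changes integers by constants and never tests them. In a probabilistic program of this shape, all integers other than $q$ can be deleted. What remains is a probabilistic one-counter automaton, for which PAST is decidable [7].

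In a quantum program, an integer matters even if it is never read. Consider the following loop, started with $q=1$ and $r=0$, where $c$ is a qubit.

```
while q ≠ 0 do {
    c := 0;  c := H c;  r += c;  c := H c;
    q -= c
}
```

If $r$ were measured in every iteration, the loop would stop after two iterations on average. As written, it survives $n$ iterations with probability $\binom{2n}{n}4^{-n}$. It is therefore almost surely terminating (AST) but not PAST. The reason is that the momentum of $r$ is a conserved, uniformly distributed angle $\theta$, and each iteration stops with probability $\sin^2(\theta/2)$. We show that this effect suffices to make PAST as hard as it can be.

We call such programs *walk loops* and prove the following.

- **PAST of walk loops is $\Sigma^0_2$-complete** (Theorem 4.6). Hardness holds for AST loops with two integers and one reset statement. In physical terms, no algorithm decides whether a homogeneous nearest-neighbour quantum walk on $\mathbb Z^2$ with a noisy coin reaches a given line in finite expected time.
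- **Without resets, AST and PAST are decidable** for any number of integers (Theorem 5.4). So one reset statement separates decidability from maximal hardness.
- With one integer, equality of two finite expected runtimes is decidable without resets and undecidable with one reset (Theorem 6.1).
- No language of invariants with semi-decidable verification conditions makes Park induction complete for PAST, even on walk loops (Corollary 4.7).

### Challenges

The usual route to undecidability stores two counters and tests them for zero. Here only one integer is tested, and a positive test ends the program. We therefore store data in the *momentum* of $q$. A wave packet that is reflected at the wall and leaves at $B$ times its incoming speed has its momentum divided by $B$. This makes room for a new base-$B$ digit. The angle $\theta$ provides waiting times long enough for a whole packet to be reflected. It also provides two units in which digits can be written. Their ratio is a random real number, and the loop tests whether this number solves two linear equations that encode a computation. Every step is approximate and loses a constant fraction of the probability. The main technical task is to keep all errors polynomially smaller than the contribution of a true computation.

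On the decidable side, the termination probability is a multiple integral of an algebraic function. No algorithm is known for the equality of such integrals, so we replace the question whether the integral equals $1$ by a pointwise condition.

### Related Work

Runtime calculi with unbounded predicates were developed in [12] and by Yu et al. [27]. Yu, Gao and Zhou [28] extract conditional moments from a parameterized calculus and apply it to the Hadamard walk. Gao et al. [11] compute exact output generating functions for a class of classical-quantum loops by finite linear algebra. These works do not address the decision problems considered here.

PAST on a given input is $\Sigma^0_2$-complete for probabilistic programs [16], and Avanzini et al. [2] classify the corresponding problems for classical-quantum programs. These lower bounds rest on a Turing-complete classical language. Other quantum undecidability results use an external choice of actions [18], general computable dynamics [20], or many-body systems [8]. A walk loop has none of these resources. It is the quantum analogue of the constant probability programs of [13], extended by a finite memory.

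Absorption of unitary walks has been analysed by generating functions since [1, 3]. Expected return times were related to boundary values of analytic functions in [14]. Section 5 builds on these ideas to obtain a decision procedure for all unitary walk loops.

### Outline

Section 2 fixes notation and Section 3 defines walk loops. Section 4 proves the hardness of PAST. Section 5 gives the decision procedures for unitary loops, and Section 6 treats exact runtimes with one integer. Section 7 works out an example, and Section 8 concludes. The appendices contain all proofs omitted from the main text.

## 2 Preliminaries

### 2.1 Programs and Runtime

We use the reward-free part of the language qrWhile [12]. A qubit has state space $\mathbb C^2$ and a quantum integer has state space $\ell^2(\mathbb Z)$. Each unitary statement, initialization and guard measurement costs one unit of time. A program is *AST* on an input if it terminates with probability $1$, and *PAST* if its expected runtime is finite. We write $H$ for the Hadamard gate and $\mathbb T$ for the unit circle with its uniform probability measure. $\mathrm{Geo}(\gamma)$ is the distribution that gives $t\ge0$ the probability $\gamma(1-\gamma)^t$.

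### 2.2 Computability

A problem is in $\Sigma^0_2$ if it has the form $\exists m\,\forall n\,P(m,n)$ with $P$ decidable. Finiteness of a given recursively enumerable set is $\Sigma^0_2$-complete under many-one reductions [22].

### 2.3 Semialgebraic Sets

A set or function is *semialgebraic* if it is defined by a first-order formula over the ordered field $\mathbb R$ with algebraic constants. We identify $\mathbb C$ with $\mathbb R^2$. Such formulas admit effective quantifier elimination, so their truth is decidable [25]. A semialgebraic subset of $\mathbb R^n$ or $\mathbb T^n$ has measure zero iff its interior is empty. In $\mathbb T$ this means that it is finite.

## 3 Walk Loops

This section defines our class of programs and gives two tools for working with it. The omitted proof is in Appendix A.

### 3.1 Definition

**Definition 3.1.** A *walk loop* has quantum integers $q,r_1,\dots,r_\nu$ with $\nu\ge0$, finitely many qubits, and the form
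$$\textbf{while } q\neq0 \textbf{ do } S .$$
The guard is the measurement $M_0=|0\rangle\langle0|$, $M_1=I-M_0$ on $q$. The body $S$ is a finite sequence of statements of three kinds:

- *gates*, which are unitaries on the qubits with algebraic entries;
- *controlled shifts*, which add $1$ or $-1$ to an integer if a given qubit has a given value;
- *resets* $c:=0$ of a qubit.

We write `p += c` and `p -= c` for shifts controlled on $c=1$. The loop is *unitary* if it contains no reset. An *input* is a finitely supported unit vector with algebraic amplitudes.

Let $\tau\in\mathbb N\cup\{\infty\}$ be the number of iterations. If $S$ has $|S|$ statements, the expected runtime is
$$1+(|S|+1)\,\mathbb E[\tau].\tag{1}$$

### 3.2 Flowcharts

Classical control flow makes our constructions easier to describe.

**Definition 3.2.** A *flowchart* is a finite directed graph with a start node. Each node is either a gate, controlled shift or reset with one successor, or a computational-basis measurement of a qubit with two successors. The guard $q\ne0$ is measured before every node, and the outcome $q=0$ ends the run. For a flowchart, $\tau$ counts the executed nodes.

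**Lemma 3.3.** From a flowchart $F$ one can compute a walk loop $W$ with the same integers and exactly one reset, together with integers $j,j_0\ge1$, such that the following holds. On every input supported on $q\geq1$, with the additional qubits of $W$ set to $0$, $\tau_W$ is distributed as $j(\tau_F-1)+j_0$. Each iteration of $W$ changes at most one integer, and by at most $1$.

### 3.3 Unread Integers

Identify the basis vector $|n\rangle$ of $r_i$ with the function $\zeta_i^n$ on $\mathbb T$. A controlled shift of $r_i$ then becomes a controlled multiplication by $\zeta_i^{\pm1}$, and no other operation involves $\zeta=(\zeta_1,\dots,\zeta_\nu)$. All Kraus operators thus act pointwise in $\zeta$. By Parseval's identity,
$$\Pr(\tau=n)=\int_{\mathbb T^\nu}\Pr\nolimits_\zeta(\tau=n)\,d\zeta\qquad(n\in\mathbb N\cup\{\infty\}).\tag{2}$$
Here $\Pr_\zeta$ refers to the program with the single integer $q$, in which $\zeta$ is a constant and the input is evaluated at $\zeta$. The evaluated input need not be normalized, but it is if all $r_i$ start at $0$.

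## 4 Hardness of PAST

In this section we reduce a $\Sigma^0_2$-hard problem about finite automata to PAST. Omitted proofs are in Appendix B.

### 4.1 Computations as Linear Equations

Let $\Gamma=\{0,\dots,D-1\}$ with $D\ge2$. For words $u,v\in\Gamma^*$ of equal length, $\langle u,v\rangle$ is the word whose $i$-th letter is $u_i+Dv_i\in\{0,\dots,D^2-1\}$.

**Definition 4.1.** Let $R$ be a regular language over $\{0,\dots,D^2-1\}$. A *solution* of $R$ is a pair $(u,n)$ with $u\in\Gamma^+$, $u_1\neq0$, $n\ge1$ and $\langle u0^n,0^nu\rangle\in R$. Its *size* is $T=|u|+n$.

Endrullis, Shallit and Smith [10] proved that the existence of such shifted words is undecidable. We need the following variant of their result.

**Lemma 4.2.** It is $\Sigma^0_2$-hard to decide whether $R$ has only finitely many solutions.

Fix $R$ and a power of two $B>D^2$, so that $B\ge8$. For a word $w=(a_1,b_1)\cdots(a_\ell,b_\ell)$ over $\{0,\dots,B-1\}^2$ put
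$$\alpha(w)=\sum_i a_iB^{-i},\qquad \beta(w)=\sum_i b_iB^{-i}.$$
We use two regular languages over this alphabet.

- $L_1$ consists of the words with $a$-track $0^T1$ and $b$-track $1\,0^{n-1}D\,0^{T-n}$, where $1\le n\le T$.
- $L_2$ consists of the words $(0,b_1)\cdots(0,b_j)(a_{j+1},0)\cdots(a_\ell,0)$ with $1\le j<\ell$ such that $b_1\cdots b_j\in R$, $D\nmid b_1$, $a_{j+1}\ne0$, and all $a_i<D$.

A pair $(w',w'')\in L_1\times L_2$ is called *valid*. The equation $N\alpha(w')=\beta(w')$ forces $N=B^T+DB^{T-n}$. Multiplication by this number superimposes a digit string and its shift by $n$, which is what the equation for $w''$ checks. The encoding tolerates errors:

**Lemma 4.3.**

1. For every solution of size $T$ there are $N\ge B^T$ and a valid pair with $|w'w''|\le3T$ such that $N\alpha(w)=\beta(w)$ for both $w\in\{w',w''\}$.
2. Let $N$ be real with $|N|\ge100B^2$. If a valid pair satisfies $|N\alpha(w)-\beta(w)|\le N^{-4}$ for both $w\in\{w',w''\}$, then $R$ has a solution of a size $T$ with $|N|\le3B^T$.

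### 4.2 Building Blocks

Our flowchart has two integers $q$ and $r$. Its input $\psi_0$ is the basis state with $q=1$, $r=0$ and all qubits $0$. By (2) we may fix $\zeta=e^{i\theta}$ with $0<|\theta|<\pi$. We set
$$s=|\sin(\theta/2)|,\qquad m=50,\qquad g=200\log_2B,\qquad \delta=s^8,\qquad\gamma=s^{2g}.$$

As long as the run lasts, $x=q-1$ is a natural number. Let $X|x\rangle=|x+1\rangle$ on $\ell^2(\mathbb N)$. An increment of $q$ acts as $X$. A decrement followed by the guard acts as $X^\dagger$ on the surviving part of the state.

To *descend* means to decrement $q$ until the guard ends the run. To *require* a measurement outcome means to descend on the other outcome. A block *applies* an operator if this operator is its action on the unnormalized state of the runs that survive and meet all requirements. Work qubits are reset before use.

**Coins.** Let $V$ be the one-qubit unitary `c := H c; r += c; c := H c`. Then $|\langle1|V|0\rangle|=s$. Measuring $V|0\rangle$ gives a classical coin with success probability $s^2$, independent of everything else. Hence for each fixed $j$ we have a coin with success probability $s^{2j}$. Tossing it before every repetition lets us repeat a block $\mathrm{Geo}(s^{2j})$ times without storing the count.

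**Phases.** The shift `r += d` multiplies the component $d=1$ by $e^{i\theta}$. For a second, smaller phase we reserve two qubits and prepare them in $|11\rangle$. With $\chi=V|0\rangle\otimes V|0\rangle$, consider the Grover iterate
$$G=(2|\chi\rangle\langle\chi|-I)(I-2|11\rangle\langle11|).$$
It rotates the plane spanned by $\chi$ and $|11\rangle$ by the angle $\varphi=2\arcsin(s^2)$ [6]. So $|11\rangle$ is an equal superposition of two orthogonal eigenvectors with eigenvalues $e^{\pm i\varphi}$. A controlled $G^{-1}$ can be built from $V$, $V^{-1}$ and controlled sign flips, and nothing else will touch these two qubits. All probabilities are therefore averages over a uniform sign $\sigma$. For fixed $\sigma$ we have a controlled phase $e^{-i\kappa}$ with $\kappa=\sigma\varphi$. Note that
$$|\kappa|\ge2s^2,\qquad s\,|\theta/\kappa|\to1\quad\text{as } s\to0.\tag{3}$$

**Filters.** Apply $H$ to a work qubit, then a controlled $X^j$, then $H$ again, and require outcome $0$. This applies $(I+X^j)/2$. If $v$ is a power of two, a product of such blocks applies
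$$A_v=(I+X+\dots+X^{v-1})/v.$$

**Bounces.** Let $v\in\{1,B\}$ and $\omega=a\theta-b\kappa$ with $0\le a,b<B$. The block $\mathrm{Bounce}(v,\omega)$ is:

```
d := 0;
repeat Geo(γ) times {
    d := H d;  q -= d;  q += d;  d := H d;
    controlled on d = 0: decrement q;
    controlled on d = 1: increment q v times and multiply by exp(iω)
};
measure d and require 1
```

**Lemma 4.4.** If the number of repetitions is $t$, then $\mathrm{Bounce}(v,\omega)$ applies
$$|x\rangle\mapsto\begin{cases}\tfrac12e^{i\omega(t-x)}\,|v(t-x)\rangle&\text{if }x<t,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The first line of a repetition applies $I-|0\rangle\langle0|\otimes|-\rangle\langle-|$ to $(x,d)$. It fixes all states with $x>0$ and maps $|0,0\rangle$ to $\frac12(|0,0\rangle+|0,1\rangle)$. Starting from $|x,0\rangle$, the first $x$ repetitions lead to $|0,0\rangle$. In the next one, the decrement removes the component $d=0$, and the other component becomes $\frac12e^{i\omega}|v,1\rangle$. Every further repetition adds $v$ to the position and $\omega$ to the phase. If $t\le x$, then $d$ is still $0$ and the requirement fails. ∎

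### 4.3 Testing the Equations

We combine these blocks into two routines.

- **Lock.** Do the following $m$ times: apply $A_2$ a $\mathrm{Geo}(\delta^2)$ number of times.
- **Load.** Start with the empty word and repeat the following. With probability $\frac12$, leave the routine. Otherwise draw $(a,b)$ uniformly from $\{0,\dots,B-1\}^2$ and prepend it to the word. Then run $\mathrm{Bounce}(1,0)$, run $\mathrm{Bounce}(B,a\theta-b\kappa)$, and apply $A_B^m$.

Lock suppresses all momenta except those within about $\delta$ of $0$. One round of Load turns a small momentum $k$ into $(k+a\theta-b\kappa)/B$. Division by $B$ modulo $2\pi$ has $B$ branches, and $A_B^m$ suppresses the unwanted ones. This combination of stretching and averaging is the one used in spline subdivision [17].

The routine **Test** is
$$\text{Lock};\ \ w'':=\text{Load};\ \ \text{Lock};\ \ w':=\text{Load};\ \ \text{Lock};\ \ \text{accept iff }(w',w'')\text{ is valid}.$$
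The words are not stored. Regular languages are closed under reversal, so finite automata in the control flow can check validity. Let $p(\theta,\sigma)$ be the probability that Test, started at $x=0$, reaches its end and accepts.

**Proposition 4.5.**

1. If $R$ has finitely many solutions, then $p(\theta,\sigma)=O(s^{50})$.
2. If $R$ has infinitely many solutions, then there is an $\varepsilon>0$ with the following property. For arbitrarily small $\theta_0>0$, with $s_0=\sin(\theta_0/2)$, we have $p(\theta,+1)\ge\varepsilon s_0^{38}$ whenever $|\theta-\theta_0|\le s_0^9$.

### 4.4 The Reduction

**Theorem 4.6.** Deciding whether a walk loop is PAST on a given input is $\Sigma^0_2$-complete. Hardness holds for the fixed input $\psi_0$ and loops that have two integers, contain exactly one reset, and are AST on $\psi_0$.

*Proof.* The probabilities $\Pr(\tau>i)$ are computable algebraic numbers. PAST says that $\exists C\,\forall n:\sum_{i<n}\Pr(\tau>i)\le C$, so it is in $\Sigma^0_2$.

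For hardness, consider the following flowchart.

1. Toss a coin with success probability $s^{2g}$. Descend if it fails.
2. Run Test. Descend unless it accepts.
3. Idle for $\mathrm{Geo}(s^{2g+48})$ rounds, then descend.

A word produced by Load has expected length $1$, so Test executes $O(\gamma^{-1}+\delta^{-2})=O(s^{-2g})$ nodes on average. A descent that starts after $n$ nodes takes $O(n+1)$ further nodes. Hence there is a constant $C$, independent of $\theta$ and $\sigma$, with
$$p(\theta,\sigma)\,s^{-48}-1\ \le\ \mathbb E_{\theta,\sigma}[\tau]\ \le\ C\,\bigl(1+p(\theta,\sigma)\,s^{-48}\bigr).$$
This is finite for almost all $\theta$, so the flowchart is AST by (2).

If $R$ has finitely many solutions, the right-hand side is bounded by Proposition 4.5(1), and so $\mathbb E[\tau]<\infty$. Otherwise we integrate the left-hand side over an interval from Proposition 4.5(2). This gives $\mathbb E[\tau]\ge\varepsilon' s_0^{9+38-48}-1$ for a fixed $\varepsilon'>0$ and arbitrarily small $s_0$. Hence $\mathbb E[\tau]=\infty$. Lemmas 3.3 and 4.2 and equation (1) complete the reduction. ∎

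If the loop is preceded by statements that prepare $\psi_0$, the same hardness holds for PAST on all inputs.

Park induction [12] proves PAST on $\psi_0$ from an expectation $A$ that satisfies $\Psi_{\mathbf 0}(A)\sqsubseteq A$ and has a finite value on $\psi_0$. Here $\Psi_{\mathbf 0}$ is the characteristic functional of the loop. Every PAST loop has such an invariant, namely its runtime operator, but these invariants cannot be captured effectively:

**Corollary 4.7.** Fix an enumerable language of terms denoting expectations, such that the two conditions above are semi-decidable for a given term and walk loop. Then some walk loop with two integers and one reset is PAST on $\psi_0$ but has no such invariant in the language.

*Proof.* Otherwise a search through all terms would semi-decide a $\Sigma^0_2$-complete problem. ∎

## 5 Deciding Termination of Unitary Loops

We now show that the reset in Theorem 4.6 cannot be removed, however many integers are allowed. Omitted proofs are in Appendix C.

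### 5.1 Generating Functions

Consider a unitary walk loop with input $\psi$. Fix $\zeta\in\mathbb T^\nu$ and identify the basis vector $|n\rangle$ of $q$ with $z^n$. The body is then multiplication by a matrix $U(z,\zeta)$ of Laurent polynomials, which is unitary for $z\in\mathbb T$. The input is a vector of Laurent polynomials. Let $\mathrm{CT}$ take the constant term in $z$, which is the component at $q=0$. Put $K=UM_1$ and $a_n=\mathrm{CT}(K^n\psi)$, so that $\Pr_\zeta(\tau=n)=\|a_n\|^2$. For complex $t$ with $|t|<1$ define
$$y=(I-tK)^{-1}\psi,\qquad a(t)=\mathrm{CT}(y)=\sum_na_nt^n,\qquad h(t)=2\,\mathrm{Re}\langle\psi,y\rangle-\|\psi\|^2 .$$

**Lemma 5.1.** The functions $a$ and $h$ are semialgebraic in $(t,\zeta)$, and defining formulas can be computed.

The function $h$ accounts for the whole mass of the input, while $a$ accounts for the absorbed mass. Comparing them near the unit circle gives a criterion without integrals.

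**Lemma 5.2.** For fixed $\zeta$, we have $\sum_n\|a_n\|^2=\|\psi\|^2$ iff both of the following hold:

1. $\lim_{\rho\uparrow1}\bigl(h(\rho\xi)-\|a(\rho\xi)\|^2\bigr)=0$ for a dense set of $\xi\in\mathbb T$;
2. $\lim_{\rho\uparrow1}(1-\rho)\,h(\rho\xi)=0$ for all $\xi\in\mathbb T$.

### 5.2 The Decision Procedure

The last ingredient follows from resolution of singularities, used as in the study of periods [4, 26].

**Lemma 5.3.** It is decidable whether a semialgebraic subset of $\mathbb R^n$ has finite volume.

**Theorem 5.4.** It is decidable whether a unitary walk loop is AST on a given input, and whether it is PAST on that input.

*Proof.* By Lemmas 5.1 and 5.2, the set of $\zeta$ with $\sum_n\|a_n\|^2<\|\psi\|^2$ is effectively semialgebraic. By (2), the loop is AST iff this set has measure zero, that is, empty interior. This is decidable.

A loop that is not AST is not PAST. For an AST loop, integration in polar coordinates gives
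$$\mathbb E[\tau]=\int_{\mathbb T^\nu}\sum_nn\|a_n\|^2\,d\zeta=\frac1\pi\int_{\mathbb T^\nu}\int_{|t|<1}\|\partial_ta\|^2\,dA(t)\,d\zeta,\tag{4}$$
where $dA$ is the area element. Substitute $\zeta_j=(1+iu_j)/(1-iu_j)$, so that $d\zeta_j=du_j/(\pi(1+u_j^2))$. Then $\pi^{\nu+1}\mathbb E[\tau]$ is the volume under the graph of a nonnegative semialgebraic function, and Lemma 5.3 applies. ∎

## 6 Exact Runtimes with One Integer

For loops with $q$ as their only integer, the same boundary appears when we ask for exact values.

**Theorem 6.1.** Consider two walk loops with $\nu=0$, each with an input on which it is PAST.

1. If both loops are unitary, it is decidable whether their expected runtimes are equal.
2. If one reset is allowed, this is undecidable. It remains so when the two loops are identical and the inputs are basis states that differ in one qubit.

The proof is in Appendix D. For part 1 we turn (4) into a one-dimensional integral of an algebraic function and use the algorithm of Sertöz, Ouaknine and Worrell [24]. For part 2, the two branches of a superposition each keep one counter of a two-counter machine in $q$. The branches interfere iff the machine halts.

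## 7 Example

We apply Section 5 to the one-sided walk of [12]. After $c:=0$, its loop applies $H$ to $c$ and then decrements $q$ if $c=0$. For the initial position $n\ge0$, Park induction gave the runtime bound $2n(6+3\sqrt2)+2$ in [12], and the authors suspected that it is not tight.

The walker enters every site with $c=0$. It leaves after one iteration with amplitude $2^{-1/2}$, and after $j\ge2$ iterations with amplitude $\frac12(-2^{-1/2})^{j-2}$. The generating function of these amplitudes is
$$f(t)=t\cdot\frac{t+2^{-1/2}}{1+2^{-1/2}\,t}.$$
For the input $\sum_{n\ge0}\psi_n|n\rangle|0\rangle$ we therefore have $a(t)=\sum_n\psi_nf(t)^n\,|0\rangle$. Since $f(0)=0$ and $|f|=1$ on $\mathbb T$, the powers $f^n$ are orthonormal, and so the loop is AST. Since $f$ maps the unit disc two-to-one onto itself, a change of variables in (4) gives $\mathbb E[\tau]=2\sum_nn|\psi_n|^2$. Including the initialization, the expected runtime on nonnegative positions is thus given exactly by the operator
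$$\sum_{n\ge0}(6n+2)\,|n\rangle\langle n|\otimes I .$$

## 8 Conclusion

Finiteness of the expected runtime is decidable for unitary walk loops and becomes $\Sigma^0_2$-complete once the body may reset one qubit. The hardness needs no nested loops, no arithmetic beyond $\pm1$, and no test other than the guard. A tool for infinite-dimensional quantum programs must therefore be incomplete on programs whose probabilistic analogues can be analysed automatically.

Two questions about walk loops with resets remain open: whether PAST is decidable with a single integer, and whether AST is decidable. Our reduction needs the second integer for its timers, and all loops it produces are AST. It would also be useful to determine the complexity of the unitary case.

## A Details of Section 3 – Walk Loops

**Proof of Lemma 3.3.** Store the current node in a qubit register $pc$, with the start node encoded as $0$. Take a second register $pc'$ and a qubit $e$, both initially $0$. The following straight-line code executes one node.

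1. For each gate node $v$, apply its gate controlled on $pc=v$.
2. For each reset node $v$, swap its qubit with $e$ controlled on $pc=v$, and reset $e$.
3. For each measurement node $v$, flip $e$ if $pc=v$ and the measured qubit is $1$, and reset $e$. This dephases the measured qubit.
4. For each integer $p$ and each sign, flip $e$ if $pc$ is a shift of $p$ with that sign whose control condition holds. Then shift $p$ controlled on $e$, and undo the flip. Treat the decrement of $q$ last.
5. Write the successor node into $pc'$, reset $pc$, and swap the two registers.

The state remains block diagonal in $pc$, so resetting $pc$ causes no further decoherence. Call these statements $S_1,\dots,S_j$, and let $S_{j_0}$ be the only decrement of $q$.

Now add a clock register that counts modulo $j$ and a qubit $e'$. The body of $W$ executes each $S_i$ controlled on the clock value $i-1$, with every reset replaced by a swap with $e'$. A doubly controlled shift is realized by computing and uncomputing its condition in a work qubit. The body then advances the clock and resets $e'$.

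The clock evolves deterministically, so $j$ iterations execute $S_1,\dots,S_j$ in order. Since $q\ge1$ initially, the guard acts nontrivially only after $S_{j_0}$. There it commutes with the remaining statements for that node. Hence termination after the $n$-th node corresponds to termination after $j(n-1)+j_0$ iterations. ∎

## B Details of Section 4 – Hardness of PAST

**Proof of Lemma 4.2.** Given a recursively enumerable set, construct a deterministic Turing machine with one right-infinite tape that runs forever on the blank tape. Let it enter a special state once for each new element of the set that it finds. Write a configuration as a finite sequence of tape cells, one of them marked with the state, followed by $\#$. Encode all symbols by nonzero letters of $\Gamma$.

Let $R$ consist of the words
$$\langle C_0,0\cdots0\rangle\,\langle C_1,C'_0\rangle\cdots\langle C_t,C'_{t-1}\rangle\,\langle0\cdots0,C'_t\rangle$$
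that satisfy four conditions:

- $C_0$ is an initial configuration of some length;
- $C_{i+1}$ is the successor of $C_i'$ and has the same length;
- $C'_t$ is in the special state;
- in some $C_i'$ the head is on the last cell.

The successor relation is local, so $R$ is effectively regular.

Suppose such a word equals $\langle u0^n,0^nu\rangle$ with $u_1\ne0$. The second track gives $n=|C_0|$ and $u=C'_0\cdots C'_t$. The first track then gives $C_i=C_i'$ for all $i$. So $u$ is the computation up to a time $t$ at which the machine is in the special state, and $n-1$ is the number of cells visited by then. Conversely, each such time yields exactly one solution. Hence $R$ has finitely many solutions iff the given set is finite. ∎

**Proof of Lemma 4.3.** The word $w'\in L_1$ with parameters $T,n$ satisfies $\alpha(w')=B^{-T-1}$ and $\beta(w')=N_0\,\alpha(w')$, where
$$N_0=B^T+DB^{T-n}\in[B^T,2B^T].$$

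(1) Given a solution $(u,n)$ of size $T$, take this $w'$ and $N=N_0$. Let $w''$ have $a$-track $0^Tu$ and $b$-track $\langle u0^n,0^nu\rangle\,0^{|u|}$. Then $w''\in L_2$ and
$$N\alpha(w'')=(1+DB^{-n})\sum_iu_iB^{-i}=\beta(w'').$$
The total length is $(T+1)+(2T-n)\le3T$.

(2) Let $T,n$ be the parameters of $w'$. The inequality for $w'$ gives $|N-N_0|\le B^{T+1}N^{-4}\le B^T/2$. Hence $B^T/2\le N\le3B^T$, and in particular $B^T>32B^2$. Since $\alpha(w'')<1$, the inequality for $w''$ gives
$$|N_0\alpha(w'')-\beta(w'')|\le2B^{T+1}N^{-4}\le32B^{1-3T}<B^{-2T-1}.\tag{5}$$
Extend the digits $a_i,b_i$ of $w''$ by zeros to all $i\in\mathbb Z$, and put $u_i=a_{T+i}$. Then
$$N_0\,\alpha(w'')=\sum_{i\in\mathbb Z}(u_i+Du_{i-n})B^{-i}.$$
These coefficients and the $b_i$ lie in $\{0,\dots,B-2\}$. If two such digit sequences first differ at position $i$, their values differ by at least $B^{-i}\bigl(1-\frac{B-2}{B-1}\bigr)>B^{-i-1}$. So (5) implies
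$$b_i=u_i+Du_{i-n}\qquad\text{for all }i\le2T.$$
For $i\le0$ this gives $u_i=0$. For $i=1$ it gives $u_1\ne0$, because $D\nmid b_1$. Thus the first nonzero $a$-digit is $a_{T+1}$, and the index $j$ in the definition of $L_2$ equals $T$. For $T<i\le T+n$ we have $b_i=0$ and hence $u_{i-n}=0$. It follows that $n<T$ and that $u=u_1\cdots u_{T-n}$ satisfies $\langle u0^n,0^nu\rangle=b_1\cdots b_T\in R$. ∎

**Proof of Proposition 4.5.** Constants may depend on $R$ and $B$, but not on $\theta$, $\sigma$ or the words. Both claims concern only small $s$, so we assume throughout that $s$ is below a suitable constant.

For fixed $\theta$ and $\sigma$, the coins are independent of the quantum state, and we may draw them in advance. Call the two words together with the $3m$ repetition counts of the locks the *script*. Write
$$w'w''=(a_1,b_1)\cdots(a_\ell,b_\ell),\qquad \ell'=|w'|,\qquad\omega_i=a_i\theta-b_i\kappa.$$
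The letters are executed in the order $\ell,\dots,1$. Given the script, the $2\ell$ bounce times are independent with distribution $\mathrm{Geo}(\gamma)$. Let $\psi$ be the result of applying all filters and bounces to $|0\rangle$. Then $p=p(\theta,\sigma)$ is the expectation of $\|\psi\|^2$ times the indicator that $(w',w'')$ is valid.

We track an interval $[x_-,x_+]$ that contains the support of the state. It starts as $[0,0]$, and $A_v$ increases $x_+$ by $v-1$. A bounce with time $t$ is of one of three kinds.

- It is *complete* if $t>x_+$. The new interval is $[v(t-x_+),\,v(t-x_-)]$.
- It is *void* if $t\le x_-$. It then annihilates the state.
- Otherwise it is a *cut*.

*Step 1: complete bounces.* For a state $\phi$ let $\rho_\phi(k)=|\sum_x\phi(x)e^{-ikx}|^2$, so that $\|\phi\|^2=\int_{-\pi}^\pi\rho_\phi(k)\,\frac{dk}{2\pi}$. Initially $\rho=1$. The filter $A_v$ multiplies $\rho$ by
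$$f_v(k)=\frac{\sin^2(vk/2)}{v^2\sin^2(k/2)}\le1,\qquad f_v(0)=1.$$
By Lemma 4.4, a complete bounce replaces $\rho(k)$ by $\frac14\rho(\omega-vk)$, whatever its time. So letter $i$ replaces $\rho(k)$ by $\frac1{16}f_B(k)^m\rho(Bk-\omega_i)$. Averaged over its counts, a lock multiplies $\rho$ by $\lambda^m$, where
$$\lambda(k)=\sum_{j\ge0}\delta^2(1-\delta^2)^j\cos^{2j}(k/2)=\frac{\delta^2}{\delta^2+(1-\delta^2)\sin^2(k/2)}\le1 .$$

Hence, if all bounces are complete, $\|\psi\|^2$ is a number $J\le1$ that depends only on the script. Its conditional expectation given the words is $16^{-\ell}I(w',w'')$, where
$$I(w',w'')=\int_{-\pi}^{\pi}\Bigl(\lambda(k_0)\,\lambda(k_{\ell'})\,\lambda(k_\ell)\prod_{i=0}^{\ell-1}f_B(k_i)\Bigr)^{m}\frac{dk_0}{2\pi}.\tag{6}$$
Here $k_i\in(-\pi,\pi]$ is defined by $k_i\equiv Bk_{i-1}-\omega_i \pmod{2\pi}$.

*Step 2: the bounce times.* We claim that
$$p\le\sup_{\text{valid pairs}}I+O(s^{50}),\tag{7}$$
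and that every valid pair satisfies
$$p\ge\tfrac14\,(2^{15}B^4)^{-\ell}\,I(w',w'')-O(s^{50}).\tag{8}$$

Let $Z$ be the total number of applications of $A_2$ in the locks. As long as the bounces are complete, each letter multiplies $x_+-x_-+m$ by $B$, and each such application adds $1$. So $x_+-x_-\le\Delta:=B^\ell(Z+m)$ throughout. Call the script *wide* if $\Delta>s^{-g}$.

If $B^\ell>s^{-g/2}$, one of the words is longer than $\frac g4\log_B(1/s)=50\log_2(1/s)$. This has probability at most $2s^{50}$. Moreover $\mathbb E[Z]\le3ms^{-16}$, so by Markov's inequality $Z+m>s^{-g/2}$ has probability $O(s^{g/2-16})$. As $g\ge600$, the script is wide with probability $O(s^{50})$.

Suppose the script is not wide and all bounces so far were complete. The next bounce is a cut for at most $\Delta$ values of $t$, hence with probability at most $\gamma\Delta\le s^g$. Since $\mathbb E[\ell]=2$, the probability that the script is not wide and the first incomplete bounce is a cut is $O(s^g)$. If that bounce is void, then $\psi=0$. This proves (7).

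For (8), put $n_0=\lfloor1/(8B\gamma)\rfloor$ and call a bounce *short* if $x_+<t\le x_++n_0$. A short bounce is complete and leaves $x_-\le1/(8\gamma)$. Suppose the script is not wide and all earlier bounces were short. Then $x_+\le1/(8\gamma)+\gamma^{-1/2}\le1/(4\gamma)$. Each of the $n_0$ admissible times is thus at most $1/(2\gamma)$ and has probability at least $\gamma/2$. So the next bounce is short with probability at least $n_0\gamma/2\ge1/(32B)$.

A given pair of words is drawn with probability $\frac14(2B^2)^{-\ell}$. Since $J\le1$, we obtain
$$p\ge\tfrac14(2B^2)^{-\ell}(32B)^{-2\ell}16^{-\ell}\,I(w',w'')-\Pr(\text{wide}),$$
which is (8).

*Step 3: finitely many solutions.* Suppose that, for some valid pair, the integrand in (6) exceeds $s^m$ at some $k_0$. Then each factor inside the bracket exceeds $s$. Since $\lambda(k)\le\delta^2/\sin^2(k/2)$, the condition $\lambda(k)>s$ gives $|k|\le\pi s^{15/2}$. Hence
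$$|k_0|,\ |k_{\ell'}|,\ |k_\ell|\le s^7.\tag{9}$$

Let $C=2\pi B$, so that $|\omega_i|\le Cs$. We show by downward induction that $|k_i|\le Cs$ and that
$$k_{i-1}=(k_i+\omega_i)/B\tag{10}$$
holds as an equation of real numbers. The bound for $i=\ell$ follows from (9). If $|k_i|\le Cs$, then $|\sin(Bk_{i-1}/2)|=|\sin((k_i+\omega_i)/2)|\le Cs$. Together with $f_B(k_{i-1})>s$, this gives $\sin^2(k_{i-1}/2)\le4\pi^2s$. For small $s$, the numbers $Bk_{i-1}$ and $k_i+\omega_i$ therefore both lie in $(-\pi,\pi)$. They are congruent modulo $2\pi$, so they are equal, and $|k_{i-1}|\le2Cs/B\le Cs$.

Iterating (10) gives
$$\begin{aligned}k_0&=B^{-\ell'}k_{\ell'}+\theta\alpha(w')-\kappa\beta(w'),\\ k_{\ell'}&=B^{\ell'-\ell}k_\ell+\theta\alpha(w'')-\kappa\beta(w'').\end{aligned}\tag{11}$$
Put $N=\theta/\kappa$. By (3), (9) and (11), both words satisfy
$$|N\alpha(w)-\beta(w)|\le2s^7/|\kappa|\le s^5\le N^{-4}.$$
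Lemma 4.3(2) now yields a solution of a size $T$ with $3B^T\ge|N|\ge1/(2s)$. If there are only finitely many solutions, this is impossible for small $s$. Hence $I\le s^{50}$ for every valid pair, and (7) proves part 1.

*Step 4: infinitely many solutions.* There are finitely many solutions of each size, so now there are solutions of arbitrarily large size $T$. Take $N\ge B^T$ and $(w',w'')$ from Lemma 4.3(1). The function $\theta/\varphi(\theta)$ is continuous on $(0,\pi)$, tends to $\infty$ at $0$, and tends to $1$ at $\pi$. It therefore takes the value $N$ at some $\theta_0$. As $T\to\infty$ we have $\theta_0\to0$, and $Ns_0\to1$ by (3).

Let $T$ be large, $\sigma=+1$ and $|\theta-\theta_0|\le s_0^9$. Then $s/s_0$ is close to $1$. For both words, $\theta\alpha(w)-\varphi(\theta)\beta(w)$ vanishes at $\theta_0$. Since $\varphi$ is $1$-Lipschitz near $0$, its absolute value at $\theta$ is at most $2s_0^9\le\delta/4$.

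Let $k_\ell$ range over $[-\delta/4,\delta/4]$ and define the other $k_i$ by (10). Then $k_0$ ranges over an interval of length $B^{-\ell}\delta/2$. By (11), $|k_0|,|k_{\ell'}|,|k_\ell|\le\delta$, so $\lambda\ge\frac12$ at these three points. All $k_i$ satisfy $|k_i|\le Cs$, and $\ell\le3T=O(\log(1/s))$. Therefore
$$\prod_if_B(k_i)\ge(1-O(s^2))^\ell\ge\tfrac12,\qquad\text{and so}\qquad I(w',w'')\ge\frac{16^{-m}B^{-\ell}\delta}{4\pi}.$$

Since $B\ge8$, we have $2^{15}B^5\le B^{10}$. Moreover $B^{-10\ell}\ge B^{-30T}\ge N^{-30}\ge(s_0/2)^{30}$. With $\delta=s^8$, inequality (8) gives $p\ge2\varepsilon s_0^{38}-O(s_0^{50})$ for a constant $\varepsilon>0$. This proves part 2. ∎

## C Details of Section 5 – Deciding Termination of Unitary Loops

**Proof of Lemma 5.1.** Let $F$ be a rational function in $z$ of bounded degree without poles on $\mathbb T$. By partial fractions, $\mathrm{CT}(F)$ is the unique number $c$ such that
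$$F(z)=c+z\,\frac{P_+(z)}{Q_+(z)}+z^{-1}\frac{P_-(z^{-1})}{Q_-(z^{-1})}$$
for some polynomials $P_\pm,Q_\pm$ of bounded degree, where $Q_\pm$ have no zeros in the closed unit disc. So $\mathrm{CT}(F)$ is first-order definable from the coefficients of $F$.

Since $M_1y=y-\mathrm{CT}(y)$, the equation $(I-tK)y=\psi$ is equivalent to the system
$$y=(I-tU)^{-1}(\psi-tUa),\qquad\mathrm{CT}(y)=a.$$
For $|t|<1$ and any constant vector $a$, the first equation defines a vector of rational functions in $z$. Their degrees have a computable bound, they have no poles on $\mathbb T$, and their coefficients are polynomial in $t,\zeta,\bar\zeta,a$. As $I-tK$ is invertible, exactly one $a$ also satisfies the second equation, namely $a(t)$. This defines $a(t)$ by a first-order formula. Finally, $\langle\psi,y\rangle$ is the constant term of a rational function of the same kind, which defines $h$. ∎

**Proof of Lemma 5.2.** We have $\psi=y-tKy$ and $\|Ky\|^2=\|y\|^2-\|a\|^2$. Hence
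$$h(t)=\mathrm{Re}\langle y-tKy,\,y+tKy\rangle=(1-|t|^2)\|y\|^2+|t|^2\|a(t)\|^2\ge\|a(t)\|^2 .$$
So $h$ is a nonnegative harmonic function with $h(0)=\|\psi\|^2$.

We use the following standard facts [23, Chapters 7, 11 and 17]. The function $h$ is the Poisson integral of a positive measure $\mu$ on $\mathbb T$ of mass $h(0)$. Its radial limit $h^*$ is finite almost everywhere and is the density of the absolutely continuous part of $\mu$. The singular part $\mu_s$ is concentrated on the set $E$ where the radial limit is $+\infty$. Since $\sum_n\|a_n\|^2<\infty$, the function $a$ has a radial limit $a^*$ almost everywhere, and $\int_{\mathbb T}\|a^*\|^2=\sum_n\|a_n\|^2$. Therefore
$$\|\psi\|^2-\sum_n\|a_n\|^2=\int_{\mathbb T}\bigl(h^*-\|a^*\|^2\bigr)+\mu_s(\mathbb T),$$
and both terms on the right are nonnegative.

By Lemma 5.1, the set of $\xi$ in condition 1 is semialgebraic with parameter $\zeta$. So it is dense iff it has full measure, which holds iff the first term vanishes.

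The set $E$ is also semialgebraic and has measure zero, so it is finite. Thus $\mu_s=0$ iff $\mu$ has no atoms. Dominated convergence in the Poisson integral gives $(1-\rho)h(\rho\xi)\to2\mu(\{\xi\})$. Hence the second term vanishes iff condition 2 holds. ∎

**Proof of Lemma 5.3.** Split the set according to which coordinates exceed $1$ in absolute value, and invert those coordinates. It then suffices to decide whether $\int_E|\eta|<\infty$, where $E$ is bounded and semialgebraic and
$$\eta=\prod_{i\in J}x_i^{-2}\,dx_1\wedge\dots\wedge dx_n$$
for some index set $J$. Let $f$ be the product of all coordinates and all nonzero polynomials in a quantifier-free description of $E$.

We use resolution of singularities [15] in its algorithmic form [5], over the real number field generated by the coefficients. It computes a smooth variety $Y$ and a proper morphism $\Pi:Y\to\mathbb A^n$ with two properties. The map $\Pi$ is an isomorphism over $\{f\ne0\}$, and $f\circ\Pi$ is locally a unit times a monomial in suitable coordinates. The pullbacks of the factors of $f$ and the Jacobian of $\Pi$ then have this form too.

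Let $E'\subseteq Y(\mathbb R)$ be the preimage of $E\setminus\{f=0\}$. Then $\int_E|\eta|=\int_{E'}|\Pi^*\eta|$, and the closure of $E'$ is compact because $\Pi$ is proper. Near a point of this closure, $E'$ is a nonempty union of open orthants. The coefficient of $\Pi^*\eta$ there is a unit times a monomial with integer exponents. It is integrable near the point iff no exponent is negative.

So the integral is finite iff the closure of $E'$ avoids the polar locus of $\Pi^*\eta$. In each of the finitely many affine charts of $Y$, this is a computable first-order sentence. ∎

## D Details of Section 6 – Exact Runtimes with One Integer

**Proof of Theorem 6.1(1).** A *1-period* is the integral of a rational differential on a smooth projective curve over $\overline{\mathbb Q}$, along a chain that avoids the poles and has algebraic boundary points. The main theorem of [24] gives an algorithm that computes all $\overline{\mathbb Q}$-linear relations among finitely many 1-periods presented in this way. By (1), it suffices to present $2\pi\,\mathbb E[\tau]$ as a 1-period.

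The components of $a(t)$ are holomorphic and semialgebraic, and hence algebraic over $\overline{\mathbb Q}(t)$. They extend analytically across $\mathbb T$ except at finitely many algebraic points, where they have Puiseux expansions. Since (4) is finite, the leading exponent of $a'$ at each of these points exceeds $-1$. So $a$ is bounded, and $\|a'(\rho\xi)\|$ has an integrable bound on $\mathbb T$ that is uniform in $\rho$. Letting $\rho\uparrow1$ in Parseval's identity for $\sum_nn\|a_n\|^2\rho^{2n}$ gives
$$2\pi\,\mathbb E[\tau]=-i\oint_{|t|=1}\langle a(t),a'(t)\rangle\,dt .$$

On $\mathbb T$ we have $\bar t=1/t$, so the integrand is an algebraic function of $t$ on each of finitely many arcs with algebraic endpoints. Its equation and its branch can be computed from Lemma 5.1. Lift each arc to the smooth projective model of that equation. The integral converges absolutely, so the differential has no pole on the lifted arc, including its endpoints. This is the required presentation. ∎

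**Proof of Theorem 6.1(2).** We reduce from the halting problem for two-counter machines started with both counters at zero [21]. An instruction either increments a counter, or tests it and decrements it if it is nonzero. We may assume that the machine clears both counters before halting.

We use $x=q-1$ and the terminology of Section 4.2, together with a qubit $b$. The component $b=j$ will hold counter $j\in\{0,1\}$ in $x$. Controlled shifts apply $X$ or $X^\dagger$ to this component and the identity to the other one. We can also apply $\frac12|0\rangle\langle0|$ in this way, by an Elitzur–Vaidman test [9]:

1. Apply $H$ to a work qubit $c$.
2. Controlled on $b=j$ and $c=1$, decrement $q$, increment $q$, and flip the sign.
3. Apply $H$ to $c$, measure it, and require $0$.

This applies $(I-XX^\dagger)/2=\frac12|0\rangle\langle0|$ if $b=j$, and the identity otherwise.

The flowchart first applies $H$ to $b$ and then follows the instructions of the machine. Before each instruction it descends with probability $\frac12$. An increment of counter $j$ applies $X$ to component $j$. At a test of counter $j$, a fair coin guesses the result and determines the next instruction. The flowchart applies $\frac12|0\rangle\langle0|$ to component $j$ for the guess "zero", and $X^\dagger$ for the guess "nonzero". At the halting instruction it applies $H$ to $b$ and measures $b$. It executes one idle node if the outcome is $0$, and then descends in either case.

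The two inputs have $x=0$ and differ in the value of $b$. After the first gate, $b$ is in the state $(|0\rangle\pm|1\rangle)/\sqrt2$. The number of simulated instructions has a geometric tail, so both expectations $\mathbb E_\pm[\tau]$ are finite.

All Kraus operators between the two Hadamard gates on $b$ are diagonal in $b$. So runs that do not reach the halting instruction have probabilities independent of the sign. A history that does reach it arrives with an unnormalized state $(|0\rangle\phi_0\pm|1\rangle\phi_1)/\sqrt2$. Its weight and its distribution of $x$ are again independent of the sign, and so is its contribution to the expected descent time. The idle node, however, is executed with probability $\|\phi_0\pm\phi_1\|^2/4$. Hence
$$\mathbb E_+[\tau]-\mathbb E_-[\tau]=\sum_{\text{histories}}\mathrm{Re}\,\langle\phi_0,\phi_1\rangle .$$

If the first wrong guess in a history concerns counter $j$, then $\phi_j=0$. A history without a wrong guess that reaches the halting instruction is a halting run of the machine. In that case $\phi_0$ and $\phi_1$ are both positive multiples of $|0\rangle$. So the two expectations differ iff the machine halts. Lemma 3.3 and equation (1) transfer this to a walk loop with one reset. ∎
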